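\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Collective motion in one dimension: an exactly solved flocking
transition with true symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that self-propelled particles with purely local alignment can break
the left-right symmetry in one dimension, where flocks have been expected to
reverse after a time only logarithmic in the system size. To this end we
introduce a class of constant-speed models whose steady state we obtain exactly.
The class exhibits a continuous transition with an explicit critical line and
order parameter. In the ordered phase the reversal time grows at least as a
power, a stretched exponential or an exponential of the number of particles,
depending on the alignment rule.
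\end{abstract}

\maketitle

Self-propelled particles (SPP) that align with their neighbors are the standard
description of collective motion \cite{Vicsek,TT}. The one-dimensional (1D) case,
realized for instance by locusts marching around a ring \cite{Buhl}, is a sharp
test of how far such systems depart from equilibrium, since a spin chain with
short-range couplings cannot order at any positive temperature.

Czir\'ok, Barab\'asi and Vicsek (CBV) \cite{CBV} simulated a 1D SPP model at
density $\rho$ and noise $\eta$. They found that the mean velocity sets in
continuously, $|\phi|\sim(\eta_c-\eta)^\beta$ with $\beta\approx0.6$, across a
line $\eta_c\sim\rho^\kappa$ with $\kappa\approx0.25$. Supported by an approximate
analysis of continuum equations, they interpreted this as spontaneous symmetry
breaking.

Later work turned against this interpretation. O'Loan and Evans \cite{OE} showed
numerically that the flock of a similar model spreads out and reverses after a
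time of order $\ln L$ on a ring of length $L$, whereas a broken discrete symmetry
should give an exponentially long time. Other 1D models also alternate
\cite{RE,ST,Benv22}, and homogeneous flocks with a discrete symmetry are argued to
be metastable in every dimension \cite{Benv23}. The prevailing view is that 1D
flocks share the fate of the Ising chain \cite{Rama}. Persistent order has been
found with a long-range attraction \cite{Doss} and in the limit of infinite
density \cite{GPY}. We know of no proof of an ordered phase at fixed density for
a 1D model with short-range alignment.

Here we give such a proof. We restore the constant speed of Ref.~\cite{Vicsek},
which CBV gave up, and let the noise act only on the choice of direction. For a
class of such models we derive the steady state, the phase diagram and lower
bounds on the reversal time. The models are lattice-gas automata of the type used
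in Ref.~\cite{BDG}. The closest work is Ref.~\cite{Nava}, where moving polar
condensates were observed in a related automaton. We borrow two ideas: the product
equilibria of lattice gases \cite{Frisch}, and condensation in product measures,
familiar from the zero-range process \cite{BBJ,EH,GSS,AL}. What is new is that an
aligning dynamics has such a measure, with a condensate that carries a macroscopic
current in a spontaneously chosen and stable direction.

{\it The constant-speed model ---} We place $N=\lfloor\rho L\rfloor$ particles on
a ring of $L$ sites, with positions $x_i$ and velocities $u_i=\pm1$. We take $L$
odd, since otherwise the ring splits into two systems that never meet. A time step
has two stages. First the particles are visited one by one in a random order. A
particle that shares its site with $a$ other right-movers and $b$ other
left-movers chooses its direction anew, with
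\be
{\rm Prob}(u_i=+1)=\frac{g(a)}{g(a)+g(b)} .
\label{rule}
\ee
Then all particles move, $x_i\to x_i+u_i$. The response $g$ is any positive
function, so both directions are always possible. The particles are identical and
there is no attraction.

We treat three increasing responses in detail, each with a noise parameter
$\eta>0$:
\begin{align*}
{\rm (I)}\quad & g(k)=(k+\eta)\,\frac{k+1}{k+K}, && K>2,\\
{\rm (II)}\quad & g(k)=(k+1)\,e^{-[(k+1)^\alpha-k^\alpha]/\eta}, && 0<\alpha<1,\\
{\rm (III)}\quad & g(k)=(k+\eta)^\gamma, && \gamma>0.
\end{align*}
Response (I) is noisy imitation \cite{Kirman}, with groups smaller than $K$
discounted, and (II) is a variant in which the discount fades more slowly.
Response (III) is the choice function of Ref.~\cite{Den}. It has the form of the
CBV rule: the mean of the new velocity is $G(\bar u)$, where
$\bar u=(a-b)/(a+b+2\eta)$ is a regularized local average and
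$G(u)=\tanh(\gamma\,{\rm artanh}\,u)$. Their propulsion condition, $G(u)>u$ for
$0<u<1$, holds exactly when $\gamma>1$.

A {\it channel} $e=(x,u)$ is a site together with a direction. There are $V=2L$
channels, with directions $u_e$ and occupations $n_e$, and the order parameter is
$\phi=N^{-1}\sum_e u_en_e$. Let $A_+$ and $A_-$ be the largest occupations among
the right- and left-moving channels, and put
\be
A=\max(A_+,A_-),\qquad D=A_+-A_- .
\ee
We call $s={\rm sgn}\,D$, the direction of the largest group, the {\it heading}.
Limits are taken as $L\to\infty$ at fixed parameters, and $c,C$ denote positive
constants independent of $L$.

{\it Phase diagram and exponents ---} Define
\be
w(n)=\frac{g(0)\cdots g(n-1)}{n!},\qquad F(z)=\sum_{n\ge0}w(n)z^n,
\ee
with $w(0)=1$, and let $z_c$ be the radius of convergence of $F$. The law
$p_z(n)=w(n)z^n/F(z)$ has a mean $m(z)$ that increases continuously from zero.
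The critical density is $\rho_c=2\lim_{z\uparrow z_c}m(z)$, with $\rho_c=0$ if
$z_c=0$.

{\bf Theorem 1.} {\it For every $g$ there is a unique steady state, approached
from any initial condition. In this state:

(a) If $\rho<\rho_c$, then $N\langle\phi^2\rangle$ has a finite limit.

(b) If $\rho>\rho_c$ and $g$ is one of (I)--(III), then $\phi-s\phi_\infty\to0$
in probability, where}
\be
\phi_\infty=1-\rho_c/\rho .
\label{phi}
\ee

By symmetry the two headings are equally likely. For (I) we shall find
$\rho_c=2\eta/(K-2-\eta)$ when $\eta<K-2$, and $\rho_c=\infty$ otherwise. The
system is therefore disordered for $\eta>\eta_c$ and ordered for $\eta<\eta_c$,
with
\be
\eta_c=\frac{(K-2)\rho}{\rho+2},\qquad
\phi_\infty=\frac{(\rho+2)(\eta_c-\eta)}{\rho\,(K-2-\eta)} .
\label{line}
\ee
The transition is continuous, with $\beta=1$ in both noise and density, and
$\kappa=1$ at low density. For (II), $\rho_c$ increases continuously from $0$ to
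$\infty$ with $\eta$, so every density has a finite critical noise. For (III),
$\rho_c=0$ if $\gamma>1$ and $\rho_c=\infty$ if $\gamma\le1$. In this family the
propulsion condition of CBV is necessary and sufficient for order.

A nonzero $|\phi|$ is also found in alternating states. The next result shows that
the symmetry is really broken.

{\bf Theorem 2.} {\it In case (b), start from the steady state and let $\tau$ be
the first time at which the heading changes. Then
${\rm Prob}(\tau\le t)\le(t+1)/T_N$ for all $t\ge0$, where}
\be
T_N=\begin{cases}
cN^{K-\eta-1} & {\rm (I)},\\[2pt]
\exp\!\big[(2^{1-\alpha}-1-o(1))(N\phi_\infty)^\alpha/\eta\big] & {\rm (II)},\\[2pt]
2^{(\gamma-1-o(1))N} & {\rm (III)}.
\end{cases}
\label{TN}
\ee

Together the theorems give
$\langle\phi(0)\phi(t_N)\rangle\to\phi_\infty^2$ whenever $t_N/T_N\to0$. In all
three cases $T_N/L\to\infty$, since $K-\eta>2$ in the ordered phase of (I). The
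average particle thus circles the ring a diverging number of times before the
heading changes. Response (III) meets the exponential criterion of Ref.~\cite{OE}.
Response (II) comes arbitrarily close to it in the exponent while keeping a
transition at a nonzero density.

{\it Exact steady state ---} Give a configuration of the labeled particles the
weight
\be
W=\prod_e g(0)g(1)\cdots g(n_e-1).
\ee
If one particle sees $a$ and $b$ others, the weights of its two directions are in
the ratio $g(a):g(b)$. Rule (\ref{rule}) therefore draws $u_i$ from its
conditional law under $W$, and {\it each single visit preserves $W$}. The motion
is a bijection of configurations that only permutes the numbers $n_e$, so it
preserves $W$ too. This is where the constant speed is used.

Any sequence of directions has positive probability. On an odd ring the $L$
displacements possible in $L-1$ steps are distinct modulo $L$, and one more step
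sets the final direction. Hence every configuration can be reached from every other
in exactly $L$ steps, and the chain converges to the normalized $W$. Counting the
labelings, we obtain the steady law of the occupations,
\be
\pi(\{n_e\})=\frac1Z\prod_e w(n_e),\qquad \sum_e n_e=N .
\label{pi}
\ee
Whenever $z>0$ and $F(z)<\infty$, this is the law of $V$ independent variables
with distribution $p_z$, conditioned on their sum $S_V$ being $N$. We write $P$
and $E$ for probability and expectation without the conditioning.

We now compute $\rho_c$. If $z_c=\infty$ or $F(z_c)=\infty$, then $p_z(n)\to0$ for
each $n$ as $z\uparrow z_c$, so $\rho_c=\infty$. For (III) the ratio
$w(n+1)/w(n)=(n+\eta)^\gamma/(n+1)$ gives $z_c=0$ for $\gamma>1$ and $z_c=\infty$
for $\gamma<1$, while $F=(1-z)^{-\eta}$ for $\gamma=1$.

For (II), $w(n)=e^{-n^\alpha/\eta}$ and $z_c=1$. The mean $m(1)$ tends to $0$ as
$\eta\to0$ and to $\infty$ as $\eta\to\infty$. It is increasing, because its
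derivative in $\eta$ is ${\rm Cov}(n,n^\alpha)/\eta^2>0$.

For (I), again $z_c=1$, and
\be
w(n)=\frac{\Gamma(K)\,\Gamma(n+\eta)}{\Gamma(\eta)\,\Gamma(n+K)}\sim Cn^{-\lambda},
\qquad \lambda=K-\eta .
\ee
Thus $\rho_c=\infty$ for $\lambda\le2$. For $\lambda>2$ we multiply the recursion
$(n+K)w(n+1)=(n+\eta)w(n)$ by $n+1$ and sum over $n$. The terms $n^2w(n)$
telescope and tend to zero, which leaves $(K-1)m(1)=(1+\eta)m(1)+\eta$. This gives
$m(1)=\eta/(K-2-\eta)$, and Eq.~(\ref{line}) follows from (\ref{phi}).

To prove Theorem 1(a), choose $z<z_c$ with $2m(z)=\rho$. Then $N=m(z)V+O(1)$, and
$p_z$ has full support and a finite variance $\sigma^2$. By the local limit theorem
\cite{GK}, $\sqrt V\,P(S_V=k)$ is bounded uniformly in $k$ and $V$, and tends to
$(2\pi\sigma^2)^{-1/2}$ when $k-m(z)V$ stays bounded. In
\be
\pi(n_e=n)=p_z(n)\,\frac{P(S_{V-1}=N-n)}{P(S_V=N)}
\ee
the fraction is therefore bounded and tends to $1$, so
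${\rm Var}\,n_e\to\sigma^2$ by dominated convergence. The $n_e$ are exchangeable
and have a fixed sum, so their covariances equal $-{\rm Var}\,n_e/(V-1)$. Using
$\sum_eu_e=0$, we find
\be
N\langle\phi^2\rangle=\frac{V^2\,{\rm Var}\,n_e}{(V-1)N}\to\frac{\sigma^2}{m(z)} .
\ee

{\it Condensation ---} We next prove Theorem 1(b). The appearance of one dominant
occupation in measures like (\ref{pi}) is known \cite{GSS,AL}. We derive it in the
quantitative form that Theorem 2 requires.

Consider first (I) and (II). Put $p=p_1$, $m=\rho_c/2$ and
$\mu=(\rho-\rho_c)/2>0$. Then $N=(m+\mu)V+O(1)$ and $\phi_\infty=\mu/(m+\mu)$. In
both cases $p$ is decreasing, and we write $p(x)$ for $p(\lfloor x\rfloor)$.

Fix $0<\epsilon<\mu$. Since $p$ has a finite mean, with probability tending to $1$
a given set of $V-1$ variables are all below $(\mu-\epsilon)V$ and have a sum $S'$
with $|N-S'-\mu V|\le\epsilon V$. The last variable equals $N-S'$ with probability
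at least $p((\mu+\epsilon)V)$, and it is then the strict maximum. The $V$ choices
of this variable give disjoint events. As $\epsilon$ is arbitrary,
\be
P(S_V=N)\ge\begin{cases}
cV^{1-\lambda} & {\rm (I)},\\
\exp[-(\mu^\alpha/\eta+o(1))V^\alpha] & {\rm (II)}.
\end{cases}
\label{lower}
\ee

For an upper bound we use a truncated exponential moment \cite{FN}. Let
$R(n)=q\ln(1+n)$ with $q=(\lambda-2)/2$ for (I), and $R(n)=qn^\alpha$ with any
$0<q<1/\eta$ for (II). In both cases $R$ is concave, $R(0)=0$ and
$\sum_n np(n)e^{R(n)}<\infty$. Fix $y>0$ and set $\theta=R(yV)/(yV)$, which tends
to zero. Concavity gives $\theta n\le R(n)$ for $n\le yV$. From
$e^{\theta n}\le1+\theta ne^{\theta n}$ and dominated convergence we get
\[
\sum_{n\le yV}p(n)e^{\theta n}\le1+\theta\,(m+o(1)).
\]
Markov's inequality for $e^{\theta S_V}$ now yields
\be
P(S_V=N,\ A\le yV)\le\exp\Big[-(\mu-o(1))\frac{R(yV)}{y}\Big].
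\label{upper}
\ee

These bounds imply that, for every $0<\epsilon<\mu$,
\be
\pi\big(A\le(\mu-\epsilon)V\big)\to0 .
\label{big}
\ee
For (II), take $y=\mu-\epsilon$ and $q$ so close to $1/\eta$ that
$q\mu y^{\alpha-1}>\mu^\alpha/\eta$, and divide (\ref{upper}) by (\ref{lower}).
For (I), fix $\delta>0$ with $\mu q/\delta>2\lambda$. The same division gives
\be
\pi(A\le\delta V)\le CV^{-\lambda-1}.
\label{small}
\ee
If instead $\delta V<A\le(\mu-\epsilon)V$, the other $V-1$ channels hold at least
$(m+\epsilon)V-O(1)$ particles. This has $P$-probability $o(1)$ by the law of large
numbers. Given those channels, the last one takes the required value with
probability at most $p(\delta V)$. The total is $Vp(\delta V)\,o(1)=o(V^{1-\lambda})$,
and (\ref{big}) follows from (\ref{lower}).

It remains to show that the other particles carry no net current. Lower deviations
of a sum of independent nonnegative variables with a common law are exponentially
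unlikely. Hence, outside an event of $P$-probability $CV^2e^{-cV}$, the following
holds: after any two channels are deleted, the remaining right-movers number at
least $(m/2-\epsilon)V$, and so do the remaining left-movers. By (\ref{lower}) the
exceptional event is negligible under $\pi$ as well.

Delete the two largest channels. By (\ref{big}), the largest channel and the two
remaining populations account for at least $(m+\mu-3\epsilon)V$ particles. Only
$3\epsilon V+O(1)$ particles are left to be distributed. Consequently
$N\phi=s\mu V+O(\epsilon V)$ with probability tending to $1$, which proves
(\ref{phi}).

Now consider (III) with $\gamma>1$, and write $w(n)=(n!)^{\gamma-1}v(n)$. The
factor $v(n)=[\Gamma(n+\eta)/(\Gamma(\eta)\,n!)]^\gamma$ behaves as a power of $n$,
so it lies between $(n+1)^{-C}$ and $(n+1)^C$. Since $Z\ge w(N)$,
\be
\pi(\{n_e\})\le(N+1)^C\,M^{1-\gamma}\prod_e(n_e+1)^C ,
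\label{mult}
\ee
where $M=N!/\prod_en_e!$. Let $j$ be the number of occupied channels and
$j_0=N/\sqrt{\ln N}$. There are at most $2^{N+V}$ occupation patterns, the product
in (\ref{mult}) is at most $2^{CN}$, and $M\ge j!$. The patterns with $j>j_0$
therefore have total probability at most $\exp(-cN\sqrt{\ln N})$. The patterns with
$j\le j_0$ number $e^{o(N)}$, and for them the product is at most
$(1+N/j)^{Cj}=e^{o(N)}$.

Moving a particle into a channel that is at least as full lowers $M$. If $A\le k$
and $N/2\le k\le N$, such moves lead to the pattern $(k,N-k)$, so
$M\ge\binom Nk$. We conclude that
\be
\pi(A\le k)\le e^{o(N)}\binom Nk^{1-\gamma}.
\label{power}
\ee
Taking $k=\lceil(1-\epsilon)N\rceil$ shows that $A/N\to1$, and so $\phi-s\to0$.
This completes the proof of Theorem 1.

{\it Stability of the heading ---} The motion leaves $D$ unchanged, and one visit
changes it by at most $2$. The heading can therefore change only by passing through
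the set $\mathcal B=\{|D|\le1\}$. Let $J$ be the mean number of visits per time
step that take the system into $\mathcal B$ from outside. The state has the steady
law after every single visit, so
\be
{\rm Prob}(\tau\le t)\le\pi(\mathcal B)+tJ,\qquad J\le N\pi(\mathcal B).
\label{flux}
\ee

For (III) we note that $A\le\lceil N/2\rceil$ on $\mathcal B$. Equation
(\ref{power}) then gives $\pi(\mathcal B)\le2^{-(\gamma-1-o(1))N}$, as required.

For (II), a state in $\mathcal B$ either has $A\le\mu V/2$ or has two channels with
at least $\mu V/2-1$ particles each. By (\ref{upper}), the first case together with
$S_V=N$ has $P$-probability at most $\exp[-(q2^{1-\alpha}\mu^\alpha-o(1))V^\alpha]$.
The second has $P$-probability at most
\[
V^2P(n_e\ge\mu V/2-1)^2=e^{-(2^{1-\alpha}\mu^\alpha/\eta-o(1))V^\alpha}.
\]
We divide by (\ref{lower}) and let $q\uparrow1/\eta$. Since
$\mu V=N\phi_\infty+O(1)$, this gives (\ref{TN}). In both (II) and (III) the factor
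$N$ in (\ref{flux}) is absorbed in the $o(1)$.

For (I) we must avoid this factor, and we use the fact that few particles turn in a
large group. Here $(\eta/K)(k+1)\le g(k)\le k+1$. On a site with $a$ right-movers
and $b$ left-movers in total, the turning probabilities of all the particles thus
add up to
\be
\frac{a\,g(b)}{g(a-1)+g(b)}+\frac{b\,g(a)}{g(b-1)+g(a)}\le C\,[1+\min(a,b)],
\label{turn}
\ee
where a term with a zero prefactor is omitted.

An entrance into $\mathcal B$ starts from $|D|\le3$ and changes $A_+$ or $A_-$. It
must occur at a site with a channel $e$ that is largest in its direction. Let $e'$
be the other channel of that site. If $A>\delta V$, with $\delta$ as in
(\ref{small}), some channel $f\ne e$ satisfies
\[
|n_e-n_f|\le3,\qquad n_e,n_f>\delta V-3 .
\]
Call this event $H_{ef}$. By (\ref{turn}), both $J$ and $\pi(\mathcal B)$ are at
most
\be
N\pi(A\le\delta V)+C\sum_{e\ne f}\big\langle(1+n_{e'})\,{\bf 1}_{H_{ef}}\big\rangle .
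\label{J}
\ee
The first term is $O(V^{-\lambda})$ by (\ref{small}).

In the second term, fix the occupations of all channels other than $e$ and $f$. The
condition $S_V=N$ determines $n_e+n_f$, so $H_{ef}$ allows at most four pairs
$(n_e,n_f)$. Each has $P$-probability at most $CV^{-2\lambda}$. For the fewer than
$V^2$ terms with $f\ne e'$ we use $E(1+n_{e'})=1+m$. For the $V$ terms with $f=e'$
we use $n_{e'}\le N$. After division by (\ref{lower}), the sum is at most
$CV^{2-2\lambda}/V^{1-\lambda}=CV^{1-\lambda}$. With (\ref{flux}) this proves
Theorem 2.

{\it The off-lattice model ---} Order requires neither the lattice nor interactions
confined to a point. Take the geometry of CBV, a circle of length $L$ with
interaction range $1$, and let $\dot x_i=v_0u_i$ with $v_0>0$. At rate $1$ each
particle applies rule (\ref{rule}) with $g(k)=e^{k/\eta}$, where $a$ and $b$ now
count the other particles within distance $1$. This is Ising alignment at
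temperature $2\eta$ in the local field $a-b$.

{\bf Theorem 3.} {\it For all $\rho,\eta,v_0>0$ the off-lattice model has a unique
steady state. In it $|\phi|\ge1-8\eta N^{-1}\ln N$ with probability tending to $1$,
and $\phi$ changes sign before time $t$ with probability at most
$(t+1)\exp[-N^2/(4\eta)+O(N\ln N)]$.}

To see this, let $Q$ be the number of pairs that are within distance $1$ and move
in the same direction. Rule (\ref{rule}) draws $u_i$ from its conditional law under
$e^{Q/\eta}\prod_idx_i$. The motion preserves this measure too, since it leaves the
distances between co-moving particles unchanged. The update times are independent
of the configuration, so the normalized measure is stationary.

For fixed $N$, each outcome of a choice has a probability bounded below. Let every
particle make exactly three choices in a time $2+L/(2v_0)$. It chooses right in the
first unit of time, left in the middle interval, and a prescribed direction in the
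last unit. As the middle time varies uniformly, the final position covers the circle
uniformly. This is Doeblin's condition, and it gives uniqueness.

Placing all particles in one unit interval, moving right, shows that the
normalization is at least $e^{N(N-1)/(2\eta)}$. With $k$ left-movers,
$Q\le N(N-1)/2-k(N-k)$. Hence
\be
{\rm Prob}(k\ \text{left-movers})\le\binom Nk L^Ne^{-k(N-k)/\eta}.
\label{off}
\ee
The values with $\min(k,N-k)\ge4\eta\ln N$ contribute at most $(2L/N^2)^N\to0$,
which proves the bound on $|\phi|$. A change of sign must pass through
$|N\phi|\le1$, where $k(N-k)\ge(N^2-1)/4$. There are on average $Nt$ updates up to
time $t$, and the law is stationary after each of them. A union bound with
(\ref{off}) finishes the proof.

Although this steady state does not depend on $v_0$, the motion is essential. At
$v_0=0$ the particles stay in place, and gaps longer than $1$ cut the system into
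independent pieces.

In conclusion, local alignment alone can produce a continuous kinetic phase
transition and a broken symmetry in one dimension. The scenario that CBV inferred
from simulations holds exactly for the models above, with reversal times up to
exponential in place of the logarithmic ones found so far. The invariance of $W$
uses only that the motion permutes the channels, so it extends to any finite set of
lattice velocities in any dimension.

These results do not concern the CBV equations themselves, and they do not
contradict Refs.~\cite{OE,Benv22}. In those models each particle keeps a finite
positional noise however large its flock is. Here the speed is fixed, and the chance
that a given particle leaves its group vanishes as the group grows. This removes the
spreading that leads to reversals. The order is carried by a condensate, so the
metastability of homogeneous flocks \cite{Benv23} is not contradicted either. Our
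bounds on the reversal time are one-sided, and the time needed to reach the steady
state from a random start remains open.

\end{document}
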